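# Beyond Excluded Minors: Constant-Round Covering with Short Broadcasts on Graphs of Bounded Expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that minimum dominating set has a constant-factor approximation in a constant number of broadcast CONGEST rounds on every graph class of bounded expansion. The algorithm is randomized. Its output is always feasible, and the size bound holds in expectation. A deterministic version takes $O(\log^* n)$ rounds. On these classes, constant-round algorithms previously needed unbounded messages, and the best bound with short messages was $O(\log\Delta)$ rounds, where $\Delta$ is the maximum degree.

The result comes from a solver for covering linear programs. If depth-one minors have density at most $\nabla$ and costs are integers between one and $b$, the solver finds a $(1+\varepsilon)$-approximate fractional cover in $(\nabla b/\varepsilon)^{O(1)}$ rounds. Rounding gives the ratio $m+1+\varepsilon$, where $m$ is the maximum average degree. On classes excluding a minor, the solver is deterministic with the same polynomial bound. Hence the exact coefficient $2a+1$ of Amiri, Siebertz, and Wawrzyniak is reached in polynomially many rounds, which answers one of their questions.

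## 1 Introduction

A fast covering algorithm must recognize when many demands can share one candidate. With unbounded messages, a vertex sees this by collecting its neighborhood. In the *broadcast CONGEST* model, a vertex sends one $O(\log n)$-bit message per round, the same to all neighbors. A vertex of large degree cannot even report who its neighbors are.

**The bandwidth question.** Constant-round approximation of dominating set began with planar graphs [17]. It was extended to excluded topological minors [9] and to bounded expansion [15]. Heydt et al. [14] showed that it suffices to bound $\nabla_1(G)$, the largest ratio of edges to vertices in a graph obtained from a subgraph of $G$ by contracting disjoint stars. Bounded arboricity does not suffice [11].

These algorithms use the LOCAL model, where messages are unbounded. With short messages, constant round bounds were obtained for planar graphs [21], for bounded genus [10], and recently for all classes excluding a minor by Amiri, Siebertz, and Wawrzyniak [5]. Their proof contracts paths of unbounded length and uses the separator theorem, so it does not extend to bounded expansion. For those classes, the known constant-factor CONGEST algorithms take $O(\log n)$ or $O(\log\Delta)$ rounds [3, 11].

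We show that short broadcasts suffice under the hypothesis of Heydt et al.

### 1.1 A solver for shallow-sparse networks

We use the covering instances of [5]. Some vertices of the network $G$ are *demands*. A demand $u$ has a nonempty set $C(u)\subseteq N_G[u]$ of *candidates*, and both endpoints know each such incidence. Candidate $v$ has a cost $c_v\in\{1,\dots,b\}$. The fractional optimum is
$$
\tau=\min\Big\{\sum_v c_vx_v:\ x\ge0,\ \sum_{v\in C(u)}x_v\ge1\text{ for every demand }u\Big\}.
$$
This includes ordinary, total, and red-blue domination, as well as set cover on its incidence graph. The vertices know the parameters and a common polynomial bound on the order and the identifiers. Local computation is unrestricted. We write $\log^{(k)}$ for the $k$-fold iterated logarithm.

**Theorem A.** *Let $\nabla,b\ge1$ be integers and $0<\varepsilon\le1$. On every covering instance with $\nabla_1(G)\le\nabla$, a fractional cover of cost at most $(1+\varepsilon)\tau$ can be computed by broadcasts in each of the following ways.*

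1. *In $(\nabla b/\varepsilon)^{O(1)}$ rounds with $O(\log n)$-bit messages, by a randomized algorithm. The output is always feasible, and the cost bound holds in expectation.*
2. *Deterministically, in $(\nabla b/\varepsilon)^{O(1)}+O(\nabla^3\log^*n)$ rounds with $O(\log n)$-bit messages.*
3. *Deterministically, for every $k\ge1$, in $(\nabla b/\varepsilon)^{O(1)}+O(k\nabla^3)$ rounds with messages of $O(\log n\cdot\log^{(k)}n)$ bits.*

*The hidden constants do not depend on $\nabla,b,\varepsilon$, or $k$.*

To our knowledge, a constant-round $(1+\varepsilon)$-solver under this hypothesis is new even in LOCAL. Standard rounding turns it into an integral algorithm.

**Corollary B.** *Suppose also that every subgraph of $G$ has average degree at most $m$. Then each algorithm of Theorem A yields an integral cover of cost at most $(m+1+\varepsilon)\tau$, within the same bounds. In particular, on every class of bounded expansion, dominating set has a constant-factor approximation in broadcast CONGEST in $O(1)$ randomized rounds and in $O(\log^*n)$ deterministic rounds.*

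Picavet [19] obtained the ratio $m+1+\varepsilon$ deterministically in LOCAL, against the integral optimum. Corollary B reaches it with short broadcasts and against the fractional optimum.

### 1.2 Exact coefficients in polynomially many rounds

For rational $a\ge1$, let $\mathcal C_a$ be the class of graphs in which every minor has at most $a$ times as many edges as vertices. Let $\gamma_f$ denote the fractional domination number. The algorithm of [5] finds a dominating set of size at most $(2a+1)\gamma_f$ on $\mathcal C_a$, with a very large constant number of rounds. The third open problem of [5] asks whether polynomially many rounds suffice. They do.

**Theorem C.** *On $\mathcal C_a$ there are deterministic broadcast CONGEST algorithms, using no knowledge of $n$, that compute*

1. *a fractional cover of cost at most $(1+\varepsilon)\tau$, in a number of rounds polynomial in $a$, $b$, and $1/\varepsilon$;*
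2. *a dominating set of size at most $(2a+1)\gamma_f(G)$, in a number of rounds polynomial in $a$ and the denominator of $a$.*

**Organization.** Section 2 explains the ideas, and Section 3 discusses earlier work. Section 4 collects elementary tools. Section 5 finds an initial cover, and Section 6 turns it into a near-optimal fractional cover. Section 7 proves the main results, and Section 8 states what remains open.

## 2 An intuitive overview

### 2.1 Finding a cover without reading neighborhoods

Consider a deep tree of large degree whose levels alternate between demands and candidates. For each level of demands, add one candidate adjacent to that whole level. These graphs have bounded expansion. A good cover must find the added candidates, but a demand has many neighbors and can name only a few. Pruning from the leaves resolves one level at a time, which is too slow.

We let each demand choose a short list by comparing degrees. It first chooses a candidate of nearly maximum degree and records the scale of that degree. In the next step, degrees count only the demands with the same record. After $O(\nabla)$ steps, the chosen candidates form the list. Apart from a controlled set of exceptions, each choice leads to a different vertex of an optimal cover. Many disjoint lists would therefore give a dense depth-one minor. So the lists have a small hitting set, and a known procedure for short lists finds one.

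This loses a factor equal to the number of possible records. A sampling argument lets us repeat the process: given a $\Lambda$-approximation, it suffices to solve a few instances in which candidates have degree $O(\nabla\Lambda)$. Once $\Lambda$ is small enough for the records to fit into a message, each repetition replaces it by a polylogarithm of itself.

After $O(\nabla)$ repetitions, the remaining degrees are far below $\log n$. Demands then draw short random names, and the relevant part of a neighborhood fits into one message. This is the only use of randomness. Continuing the repetitions instead gives the deterministic $O(\log^*n)$ bound.

### 2.2 From a cover to a near-optimal fractional cover

The initial cover divides the demands into groups. One group may contain exponentially many different constraints in terms of $\nabla$, so we cannot list them all. In each iteration, a group records only its most violated new demand. A primal-dual routine covers the recorded demands, and its dual solution guides a gradient step for the others.

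A candidate takes part in these steps only after it has met $\Omega(\nabla)$ recorded demands. Sparsity then bounds the total movement of the participating candidates. The others have met so few demands that ignoring them costs little.

## 3 Related work

**Sparse classes.** Amiri and Siebertz [4] gave a constant-round LOCAL solver for fractional domination on minor-closed classes. Senge [20] improved its dependence on $\varepsilon$ and showed that $\Omega(1/\varepsilon)$ rounds are needed already on paths. The solver of [5] is the closest predecessor of ours. It uses short broadcasts, but it searches through short certificates and averages over local partitions. Our solver uses neither step.

**Degree-dependent algorithms.** Kuhn, Moscibroda, and Wattenhofer [16] solve covering programs in a number of rounds polynomial in $\log\Delta$ and $1/\varepsilon$. For bounded arboricity, Dory, Ghaffari, and Ilchi [11] obtain a constant factor in $O(\log\Delta)$ CONGEST rounds. Alipour and Farokhnejad [1] use $O(\log\Delta/\log\log\Delta)$ rounds, with a factor that grows with $\Delta$.

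**Ideas that we reuse.** From [5] we take the grouping of demands around an initial cover, the removal of candidates that meet many groups, and the procedure for short lists. We reprove the last one because we assume less. The rounding is that of Bansal and Umboh [6] and Dvořák [12], in the form used in [4, 19].

Repeatedly covering a sample of violated demands recalls Clarkson's algorithm [8] and progressive exploration [13]. The greedy step in Lemma 5.3 follows [18], and the branching in Lemma 5.6 follows [2, 9]. Section 6 combines a decomposition in the style of Benders [7] with online gradient descent [22].

## 4 Notation and elementary proof tools

We put $\log x=\max\{1,\log_2x\}$. From now on, $n$ denotes the known bound on the order and the identifiers, and $w=\lceil\log n\rceil$. A single vertex counts as a star.

The *incidence graph* $I$ is the bipartite graph joining each demand to its candidates. A vertex of $G$ with both roles appears on both sides. One broadcast round on $I$ takes $O(1)$ rounds on $G$. We write $N(\cdot)$ for neighborhoods in $I$, and we put $x(A)=\sum_{v\in A}x_v$ and $c(x)=\sum_vc_vx_v$.

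**Lemma 4.1.** *We have $\nabla_1(I)\le16\nabla_1(G)+1$.*

*Proof.* Let $H$ be a depth-one minor of $I$, given by disjoint stars. Each vertex of $G$ has copies in at most two stars. Give it to one of these, uniformly and independently. If a star receives its own center, the vertices it receives form a star in $G$. These stars define a depth-one minor $H'$ of $G$ with at most $|V(H)|$ vertices.

The edges of $H$ between stars whose centers are copies of one vertex form a matching. Consider any other edge. Its two centers are copies of distinct vertices $x,y$, and it is witnessed by copies of vertices $p,q$ in the respective stars.

- If $p=y$ or $q=x$, then $x$ and $y$ are adjacent in $G$. The edge survives when each goes to its own star.
- Otherwise, it survives when $x,p$ go to the first star, and $y$ and (if $q\ne p$) $q$ go to the second.

In both cases the probability is at least $1/16$. Thus $|E(H)|-|V(H)|/2\le16\nabla_1(G)|V(H)|$. ∎

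Put $d=16\nabla+1$, so that $\nabla_1(I)\le d$. For the analysis, fix a cover $D$ of minimum cardinality $\gamma$, and give each demand a *center* $o(u)\in D\cap N(u)$. We assume that there is at least one demand.

A *subinstance* is a set $U$ of demands together with all candidates. Degrees and neighborhoods are then taken within $U$, while $\gamma$ keeps its meaning. We write $N^2(u)$ for the set of demands that share a candidate with $u$, including $u$ itself.

**Lemma 4.2.**

1. *Let $X$ and $Y$ lie on opposite sides of $I$, and let every vertex of $Y$ have at least $s\ge2d$ neighbors in $X$. Then at most $2d|X|$ edges join $X$ and $Y$, and $|Y|\le2d|X|/s$.*
2. *Let $X$ lie on one side. For each $z$ on the other side, let $A_z$ consist of at most $s$ neighbors of $z$ in $X$. Then at most $ds|X|/2$ pairs of vertices lie in a common set $A_z$.*
3. *Let $X$ be a set of demands with pairwise disjoint sets $A_u\subseteq N(u)\setminus D$. Suppose that, for each $u\in X$, the demands other than $u$ that are adjacent to $A_u$ have at least $4d$ different centers. Then $|X|\le2\gamma$.*

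*Proof.* (1) The number $e$ of edges satisfies $s|Y|\le e\le d|X|+d|Y|\le d|X|+e/2$.

(2) Assign each pair to one $z$ whose set contains it. Some vertex of $A_z$ lies in at least a $2/s$ fraction of the pairs assigned to $z$. Contract $z$ into that vertex. This gives a depth-one minor on $X$ in which at least a $2/s$ fraction of all pairs are edges.

(3) Keep each $u\in X$ independently with probability $1/2$, and contract $u$ with $A_u$ if it is kept. Contract every other demand into its center. For each $u\in X$ and each of its $4d$ centers, fix a witnessing demand $u'\ne u$. The corresponding edge appears if $u$ is kept and $u'$ is not, which has probability at least $1/4$. Taking expectations gives $d|X|\le d(|X|/2+\gamma)$. ∎

**Lemma 4.3.** *If every subgraph of $G$ has average degree at most $m>0$, then a fractional cover $x$ can be rounded in $O(1)$ rounds to a cover of cost at most $(m+1)c(x)$. In particular, $\gamma\le d\tau$.*

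*Proof.* Select every $v$ with $x_v\ge1/(m+1)$. Each demand that is still uncovered requests a cheapest candidate.

By the max-flow min-cut theorem, every edge $uv$ of $G$ has nonnegative shares $f(u,v)+f(v,u)=1$ such that $\sum_vf(u,v)\le m/2$ for every $u$. All candidates of a requesting demand $u$ have value below $1/(m+1)$. Hence
$$
\sum_{v\in C(u)\setminus\{u\}}f(v,u)\,x_v\ge1-\frac{1+m/2}{m+1}=\frac m{2(m+1)}.
$$
Its request therefore costs at most $\frac{2(m+1)}m\sum_vf(v,u)c_vx_v$, where the sum contains only unselected candidates. Summing over $u$ charges at most $(m+1)c_vx_v$ to each unselected $v$. The same amount pays for each selected $v$. The last claim follows with $m=2\nabla$. ∎

The next lemma and its proof are adapted from [5, Lemma 6.3].

**Lemma 4.4.** *Suppose that each demand of a subinstance knows a nonempty list of at most $f$ of its candidates, and that some $h$ candidates meet all lists. Then $O(f^2)$ deterministic rounds suffice to find at most $(df)^fh$ candidates that meet all lists.*

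*Proof.* Put $q=df$. Call a nonempty subset $S$ of a list *essential* if every set that avoids $S$ and meets all lists containing $S$ has at least $q$ elements. Every list is essential.

In phase $j=1,\dots,f$, an essential set of size $j$ is *active* if it contains no previously selected vertex. Each active set selects its member of smallest identifier. At the end all lists are met, and no active set contains a smaller essential set.

Every nonempty set $S$ with $|S|\le f$ lies in at most $q^{f-|S|}$ active sets. We prove this by downward induction on $|S|$. The claim is clear unless some active set properly contains $S$. In that case $S$ is not essential, so a set $Z$ of fewer than $q$ vertices avoids $S$ and meets all lists containing $S$. Every active superset of $S$ is essential and therefore meets $Z$. Apply induction to the sets $S\cup\{z\}$ with $z\in Z$.

Let $O$ meet all lists, with $|O|\le h$. For each selected vertex, fix an active set that selected it. At most $q^{f-1}h$ of these sets meet $O$. Let $X$ consist of the other selected vertices. Then $X\cap O=\varnothing$, and each vertex of $X$ shares a list with at least $q$ vertices of $O$. Lemma 4.2(2) gives $q|X|\le df(|X|+|O|)/2$, so $|X|\le h$. The total is at most $(q^{f-1}+1)h\le q^fh$.

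To implement the rule, demands broadcast their lists. Each candidate then knows all lists containing it, and hence all essential sets containing it. In every phase, demands relay the selection bits of their list members. ∎

## 5 Finding the initial cover

Costs play no role in this section.

**Theorem 5.1.** *A cover of size $O(d^5)\gamma$ can be computed*

1. *in $O(d^8)$ randomized rounds, with the size bound holding in expectation;*
2. *in $O(d^8+d^3\log^*n)$ deterministic rounds;*
3. *in $O(d^8+kd^3)$ deterministic rounds with messages of $O(w\log^{(k)}n)$ bits, for every $k\ge1$.*

### 5.1 Reducing degrees by sampling

Given a cover $D_0$, every demand chooses a neighbor in $D_0$ as its *owner*. The demands with one owner form a *group*.

**Lemma 5.2.** *Let $D_0$ be a cover, and let $\Lambda\ge1$ be known. Suppose that an algorithm $\mathcal A$ covers every subinstance whose candidates have degree less than $2d\Lambda$, using at most $\alpha\gamma$ candidates. Then $2d$ calls to $\mathcal A$ and $O(d)$ further rounds give a cover of size at most*
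$$
4d\,(\alpha\gamma+|D_0|/\Lambda).
$$
*If the bound for $\mathcal A$ holds in expectation, then so does the conclusion.*

*Proof.* Start with $S=\varnothing$, and repeat the following steps $2d$ times.

1. Every owner whose group is not yet covered by $S$ picks one uncovered member. Let $U$ be the set of picked demands.
2. Add to $S$ every candidate with at least $2d\Lambda$ neighbors in $U$, and remove the demands it covers from $U$.
3. Run $\mathcal A$ on $U$, and add its output to $S$.

Step 2 adds at most $|D_0|/\Lambda$ vertices by Lemma 4.2(1). Thus $|S|\le2d(\alpha\gamma+|D_0|/\Lambda)$ at the end.

Let $X$ be the set of owners whose groups are still not covered, and return $S\cup X$. An owner in $X$ lies outside $S$ and picked a demand in every repetition. That demand was first covered in that repetition, so the group is adjacent to $2d$ different vertices of $S$. Contracting these groups into their owners gives $2d|X|\le d(|X|+|S|)$. Hence $|X|\le|S|$. ∎

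As a first application, we reduce an exponential ratio to a polynomial one.

**Lemma 5.3.** *From a cover of size at most $2^\ell\gamma$, with $\ell$ known, a cover of size $O(d^2(\ell+\log d))\gamma$ can be computed in $O(d(\ell+\log d))$ deterministic rounds, without knowledge of $n$. If the first bound holds in expectation, then so does the second.*

*Proof.* Suppose that the candidates of a subinstance have degree less than $2^j$. For $\theta=2^{j-1},2^{j-2},\dots$, as long as $\theta\ge2d$, select every candidate with at least $\theta$ uncovered neighbors.

Before such a step, every candidate has fewer than $2\theta$ uncovered neighbors, so at most $2\theta\gamma$ demands are uncovered. By Lemma 4.2(1), the step selects at most $4d\gamma$ vertices. At the end at most $4d\gamma$ demands remain, and each requests a candidate. This uses $O(j)$ rounds and at most $4d(j+1)\gamma$ candidates. Apply Lemma 5.2 with $\Lambda=2^\ell$ and $j=\ell+\lceil\log 2d\rceil$. ∎

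### 5.2 Choosing lists from degree records

The following lemma is the main step. For an integer $q\ge1$, put $M(q)=\binom{4d+q}{q}$. This is the number of nonincreasing words of length at most $4d$ over $\{0,\dots,q-1\}$, and $M(q)\le(q+1)^{4d}$.

**Lemma 5.4.** *Let $j,q\ge1$ be known integers, and let the candidates of a subinstance $U$ have degree less than $2^j$. A cover of $U$ of size at most*
$$
d^{O(d)}\,M(q)\,2^{j/q}\,\gamma
$$
*can be computed in $O(d^2+dM(q)^2/w)$ deterministic rounds.*

*Proof.* Put $B=2^{\lceil j/q\rceil}$ and $M=M(q)$. The *level* of an integer $1\le x<2^j$ is $\lfloor\log_Bx\rfloor\in\{0,\dots,q-1\}$.

**The lists.** Each demand builds a word of length $4d$, one letter per step. Write $\sigma_i(u)$ for the first $i$ letters of the word of $u$. Write $U_\sigma$ for the set of demands whose word begins with $\sigma$.

In step $i$, a demand $u$ with $\sigma=\sigma_{i-1}(u)$ chooses a candidate $v_i(u)\in N(u)$ that maximizes the level of $|N(v)\cap U_\sigma|$. It appends this level to its word. Its list is
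$$
L(u)=\{v_1(u),\dots,v_{4d}(u)\}.
$$

The sets $U_{\sigma_i(u)}$ decrease with $i$, so the words are nonincreasing. In each step, demands broadcast their words, and each candidate broadcasts one level, or a blank, for every possible word. This needs $O(M^2)$ bits, so all steps together take $O(d+dM^2/w)$ rounds.

We show that $11dBM\gamma$ candidates meet all lists. Lemma 4.4 with $f=4d$ then completes the proof.

**Exceptional choices.** Fix a word $\sigma s$ of length $i$ with last letter $s$. Call a vertex of $D$ *large* for this word if it has at least $B^{s+1}$ neighbors in $U_\sigma$. Each of these neighbors chooses a letter greater than $s$ in step $i$. Thus
$$
\text{a vertex that is large for }\sigma s\text{ has no neighbor in }U_{\sigma s}.\tag{1}
$$

Let $Y$ be the set of demands in $U_\sigma$ whose center is not large. Then $|Y|\le B^{s+1}\gamma$, and $U_{\sigma s}\subseteq Y$ by (1). A candidate chosen in step $i$ by a demand of $U_{\sigma s}$ is *exceptional* for $\sigma s$ if all its neighbors in $U_\sigma$ belong to $Y$.

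There are at most $2dB\gamma$ such candidates:

- If $B^s<2d$, their number is at most $|U_{\sigma s}|\le|Y|\le2dB\gamma$.
- Otherwise, each has at least $B^s\ge2d$ neighbors in $Y$, and Lemma 4.2(1) bounds their number by $2d|Y|/B^s\le2dB\gamma$.

Let $E$ be the set of candidates that are exceptional for some word. Then $|E|\le2dBM\gamma$.

**The remaining lists.** Suppose that $L(u)$ avoids $D\cup E$. For each $i$, the candidate $v_i(u)$ has a neighbor $u_i\in U_{\sigma_{i-1}(u)}$ whose center $o_i$ is large for $\sigma_i(u)$. By (1), the vertex $o_i$ has no neighbor in $U_{\sigma_i(u)}$.

That set contains $u$, so $u_i\ne u$. It also contains $u_{i'}$ for every $i'>i$, so $o_{i'}\ne o_i$. Hence the demands other than $u$ that are adjacent to $L(u)$ have at least $4d$ different centers.

Among these demands $u$, take a maximal family with pairwise disjoint lists. By Lemma 4.2(3), it has at most $2\gamma$ members. Its lists, together with $D\cup E$, meet every list. They contain at most $(8d+1+2dBM)\gamma\le11dBM\gamma$ candidates. ∎

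### 5.3 Repeating the improvement

A cover has *exponent* $\ell$ if it is guaranteed to have size at most $2^\ell\gamma$, where $\ell$ is a positive integer known to all vertices. If every demand requests any candidate, we obtain exponent $w$.

Given exponent $\ell$, apply Lemma 5.2 with $\Lambda=2^\ell$. Use Lemma 5.4 as $\mathcal A$, with $j=\ell+\lceil\log 2d\rceil$. For any $q$, this *improvement step* gives an exponent of at most
$$
\ell/q+\log M(q)+\kappa,\qquad\text{where }\kappa=O(d\log d).\tag{2}
$$
It takes $O(d^3+d^2M(q)^2/w)$ rounds.

**Lemma 5.5.** *For every $k\ge1$, a cover with exponent $O(d(\log d+\log^{(k)}n))$ can be computed in $O(d^8+kd^3)$ deterministic rounds.*

*Proof.* Let $C$ be a sufficiently large absolute constant.

Suppose first that $\log w\le Cd^2$. Make $\lceil\log w\rceil$ improvement steps with $q=2$. Since $M(2)=O(d^2)$, they take $O(d^8)$ rounds. By (2), the final exponent is $O(d\log d)$.

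Now suppose that $\log w>Cd^2$, and put $q_0=\lfloor w^{1/(16d)}\rfloor$. For large $C$, we have
$$
q_0\ge w^{1/(17d)}\ge2\log w,\qquad (q_0+1)^{4d}\le\sqrt w,\qquad \kappa\le\tfrac14\log w .
$$
Thus every step with $q\le q_0$ takes $O(d^3)$ rounds. After $17d$ steps with $q=q_0$, the exponent is at most
$$
1+2\big(\tfrac12\log w+\kappa\big)\le2\log w\le q_0.
$$

Make $k$ further steps, each with $q$ equal to the current exponent. Skip a step if it would increase the exponent. The successive exponents satisfy
$$
\ell_{i+1}\le1+4d\log(\ell_i+1)+\kappa .
$$
Put $t_i=\log^{(i+2)}n$. For a large absolute constant $A$, induction gives $\ell_i\le Ad(\log d+t_i)$. Indeed, this holds for $i=0$. If it holds for $i$, then $\log(\ell_i+1)\le\log(4A)+2\log d+t_{i+1}$, which gives the bound for $i+1$. ∎

### 5.4 Finishing with short names

We next choose lists that lose only a constant factor. The rule needs more information than Lemma 5.4, so we use it only after degrees have become very small.

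**Lemma 5.6.** *Put $K=4d^2+3d$. In a subinstance $U$, call $u$ tame if at most $K$ candidates cover $N^2(u)$. Let the list of each tame demand consist of its neighbors in one such cover. Give every other demand a list with a single candidate. Then $d^{O(d^2)}\gamma$ candidates meet all lists.*

*Proof.* **At most $3\gamma$ demands are not tame.** For such a demand $u$, form a bipartite graph between $N(u)$ and a copy of $D$. Join $v$ to $g$ if $v$ has a neighbor with center $g$. Any vertex cover of this graph covers $N^2(u)$. By König's theorem, there is a matching with more than $K$ edges. After discarding the edge at $o(u)$, if present, at least $K$ edges remain. All of them are witnessed by demands other than $u$.

By Lemma 4.2(1), at most $\gamma$ demands have $2d$ or more neighbors in $D$. Every other demand $u$ that is not tame has a set $A'_u$ of $K-2d$ matched candidates outside $D$. For any set $X$ of these demands, density gives
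$$
(K-2d)|X|\le d\Big(|X|+\Big|\bigcup_{u\in X}A'_u\Big|\Big).
$$
So the union has at least $4d|X|$ elements. Hall's theorem gives pairwise disjoint subsets $A_u\subseteq A'_u$ of size $4d$. Lemma 4.2(3) now bounds the number of these demands by $2\gamma$.

**The tame demands.** We claim the following for every demand set $X$ and every $0\le i\le K$. There are a set $W$ of candidates and a set $Z$ of demands, with $|W|+|Z|<(4dK)^i$, such that $S\cap W$ covers $X\setminus Z$ whenever $S$ covers $X$ and $|S|\le i$.

For $i=0$, take both sets empty. For $i\ge1$ and $|X|<2di$, take $Z=X$ and $W=\varnothing$. Otherwise, fix $2di$ demands of $X$. Let $P$ be the set of candidates adjacent to at least $2d$ of them. Then $S$ meets $P$, and $|P|\le2di$ by Lemma 4.2(1). For every $v\in P$, apply induction to $X\setminus N(v)$ and $i-1$. Take the unions of the resulting sets, and add $P$ to $W$. The total size is at most $2di(4dK)^{i-1}$, which proves the claim.

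For each $g\in D$, apply the claim to $N(g)$ with $i=K$, obtaining $W_g$ and $Z_g$. If $u$ is tame and has center $g$, its chosen cover covers $N(g)\subseteq N^2(u)$. Hence $W_g$ meets the list of $u$ unless $u\in Z_g$. Take all sets $W_g$, and add one list member for each demand that lies in some $Z_g$ or is not tame. This uses at most $((4dK)^K+3)\gamma$ candidates. ∎

**Lemma 5.7.** *Let the candidates of a subinstance $U$ have degree less than a known integer $\Delta$. Put $\lambda=d\Delta^2$ and $\beta=\lceil\log(2\lambda^4\Delta)\rceil$. A randomized algorithm always covers $U$ and uses $d^{O(d^2)}\gamma$ candidates in expectation. It needs $O(1)$ broadcasts of $O(\Delta(\lambda\beta+2^\lambda))$ bits and $O(d^4)$ ordinary rounds. With $w$ in place of $\beta$, the algorithm can be made deterministic.*

*Proof.* Call $u$ *crowded* if $|N^2(u)|>\lambda$. Since $|U|\le\Delta\gamma$, Lemma 4.2(2) gives
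$$
\sum_u(|N^2(u)|-1)\le d\Delta|U|\le\lambda\gamma.
$$
So at most $\gamma$ demands are crowded. Let $U^\circ$ be the set of the others. The algorithm proceeds as follows.

1. Each demand draws and broadcasts a random $\beta$-bit name. Candidates broadcast the names they receive. A demand that hears more than $\lambda$ different names withdraws and takes any single candidate as its list.
2. Each candidate broadcasts its *trace*, the set of names of its remaining demands.
3. Each remaining demand broadcasts the family of traces it has heard. This takes $O(\lambda\beta+2^\lambda)$ bits. Candidates repeat all these messages.
4. Each remaining demand treats names as identities and chooses a list by the rule of Lemma 5.6. If its information is inconsistent, it takes any single candidate.
5. Lemma 4.4 is applied to the lists.

Every list consists of between one and $K$ actual candidates, so the output is always a cover. No demand of $U^\circ$ withdraws. Call $u\in U^\circ$ *safe* if both of the following hold:

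- every crowded member of $N^2(u)$ withdraws;
- names are distinct on the union of the sets $N^2(u')$ with $u'\in N^2(u)\cap U^\circ$.

A safe demand correctly learns $N^2(u)\cap U^\circ$ and the intersections of this set with all candidate neighborhoods. It also knows which of its own candidates have which intersection. Its list therefore obeys Lemma 5.6 for the subinstance $U^\circ$.

The union above has at most $\lambda^2$ members. A crowded demand $u'$ withdraws if $\lambda+1$ fixed members of $N^2(u')$ have distinct names. Thus $u$ is safe unless one of at most $2\lambda^4$ fixed pairs collides. This has probability at most $1/\Delta$, so at most $\gamma$ demands are unsafe in expectation.

Adding one candidate for each crowded or unsafe demand, we can meet all lists with $d^{O(d^2)}\gamma$ candidates in expectation. Lemma 4.4 loses a further factor $(dK)^K=d^{O(d^2)}$. If identifiers are used as names, every demand of $U^\circ$ is safe. ∎

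*Proof of Theorem 5.1.* For part 2, apply Lemma 5.5 with $k=\log^*n$, and then apply Lemma 5.3.

For part 3, put $t=\log^{(k+3)}n$, and apply Lemma 5.5 with $k+3$ in place of $k$. If $t\le d$, the exponent is $O(d^2)$, and Lemma 5.3 finishes the proof.

Otherwise the exponent is $\ell=O(t^2)$. Apply Lemma 5.2 with $\Lambda=2^\ell$, using Lemma 5.7 with $\Delta=2d\Lambda$. Both $\Delta$ and $\lambda$ are $2^{O(t^2)}$, whereas $\log^{(k)}n=2^{2^{2^t}}$. Hence
$$
\Delta(\lambda\beta+2^\lambda)=O(\log^{(k)}n).
$$
The deterministic version therefore uses $O(w\log^{(k)}n)$ bits per message. After $O(d^5)$ further rounds we have a cover of size $d^{O(d^2)}\gamma$. Lemma 5.3 reduces it to $O(d^4\log d)\gamma$.

For part 1, take $k=1$ in this argument and use random names. The messages then have $O(\log n)$ bits. ∎

## 6 Constructing the fractional solver

This section is deterministic and uses no knowledge of $n$.

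**Theorem 6.1.** *Let $1/\varepsilon$ be a positive integer. Given any cover $D_0$, a fractional cover of cost at most $(1+\varepsilon)\tau+\varepsilon|D_0|$ can be computed in $(db/\varepsilon)^{O(1)}$ broadcast CONGEST rounds.*

### 6.1 An additive error for each demand

We first allow an error proportional to the number of demands. We also compute a dual solution, which the next subsection needs.

**Lemma 6.2.** *Let $U$ be a subinstance with requirements $r_u\in[0,1]$ that are multiples of $1/Q$, and let $Q$ and $1/\xi$ be positive integers. In $(dbQ/\xi)^{O(1)}$ rounds one can compute nonnegative vectors $z$ and $y$ such that $z(N(u))\ge r_u$ for every $u\in U$, $y(N(v))\le c_v$ for every candidate $v$, and*
$$
c(z)\le\sum_{u\in U}r_uy_u+\xi|U|.
$$
*The entries of $y$ are multiples of $\xi/4$.*

*Proof.* **Bounding the interactions.** Put $s=8bd/\xi$ and $\lambda=4bds/\xi$. Give weight one to every candidate of degree greater than $s$, and remove its demands. By Lemma 4.2(1), this costs at most $\xi|U|/4$.

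Candidates now broadcast the identifiers of their remaining demands in $s$ rounds. Each demand with $|N^2(u)|>\lambda$ asks one candidate to take weight one and is removed. By Lemma 4.2(2), there are at most $ds|U|/\lambda$ such demands, so this also costs at most $\xi|U|/4$. Removed demands receive $y_u=0$. All sums below range over the remaining demands.

**The iteration.** Define
$$
e_v(y)=y(N(v))-c_v,\qquad \mu_u(y)=\max\Big\{0,\max_{v\in N(u)}e_v(y)\Big\},
$$
and
$$
\varphi(y)=\sum_ur_uy_u-\sum_u\mu_u(y),\qquad
F(z,y)=c(z)+\sum_uy_u\big(r_u-z(N(u))\big).
$$
The function $\varphi$ is concave, and $F(z,y)=\sum_ur_uy_u-\sum_vz_ve_v(y)$.

Put $\theta=\xi/(4\lambda^2)$ and $J=4b^2/(\theta\xi)$. Start with $y^1=0$. In iteration $i=1,\dots,J$, each demand with $\mu_u(y^i)>0$ buys one unit of a candidate attaining this maximum. Let $z^i$ be the sum of the purchases in this iteration. Then $F(z^i,y^i)=\varphi(y^i)$.

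Put $\pi_u^i=r_u-z^i(N(u))$, and let $y_u^{i+1}$ be the point of $[0,b]$ closest to $y_u^i+\theta\pi_u^i$. Only members of $N^2(u)$ can buy candidates of $u$, so $|\pi_u^i|\le\lambda$. For every $y^\circ_u\in[0,b]$,
$$
\pi_u^i(y_u^\circ-y_u^i)\le\frac{(y_u^i-y_u^\circ)^2-(y_u^{i+1}-y_u^\circ)^2}{2\theta}+\frac{\theta\lambda^2}2.
$$
Let $\bar z$ and $\bar y$ be the averages of the $z^i$ and the $y^i$. Summing these inequalities and using concavity gives
$$
F(\bar z,y^\circ)\le\varphi(\bar y)+\Big(\frac{b^2}{2\theta J}+\frac{\theta\lambda^2}2\Big)|U|=\varphi(\bar y)+\frac{\xi|U|}4.\tag{3}
$$

**The two solutions.** Each demand adds its shortfall $\max\{0,r_u-\bar z(N(u))\}$ to one of its candidates. Choose $y_u^\circ=b$ for demands with positive shortfall, and $y_u^\circ=0$ for the others. Then the repaired vector costs at most $F(\bar z,y^\circ)$.

For the dual solution, put $y_u=\max\{0,\bar y_u-\mu_u(\bar y)\}$. If $e_v(\bar y)>0$, then either some neighbor of $v$ decreases by at least $e_v(\bar y)$, or all its neighbors become zero. Thus $y(N(v))\le c_v$ for every $v$. Since $r_u\le1$, we also have $\sum_ur_uy_u\ge\varphi(\bar y)$.

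Round $y$ down to multiples of $\xi/4$. This loses at most $\xi|U|/4$. Adding this loss, the error in (3), and the two initial selections proves the bound. Every iteration takes $O(1)$ broadcasts of numbers with $O(\log(dbQ/\xi))$ bits. ∎

### 6.2 Recording the violated demands

*Proof of Theorem 6.1.* Put $\nu=|D_0|$ and
$$
L=\frac{12bd}\varepsilon,\qquad
\eta=\frac\varepsilon{12b^2dL},\qquad
T=\frac{b(2d+L)+1/(2\eta)}\varepsilon,\qquad
\xi=\frac\varepsilon{3T}.
$$

**Candidates that meet many groups.** Form the groups of $D_0$. Call a candidate *heavy* if it is adjacent to more than $L$ groups. Contract every group into its owner.

A heavy owner has degree at least $L$ in the resulting minor on $D_0$, so there are at most $2d\nu/L$ heavy owners. If $h$ other candidates are heavy, keeping them as separate vertices gives $Lh\le d(\nu+h)$. Hence $h\le2d\nu/L$.

Give weight one to all heavy candidates, at cost at most $4bd\nu/L=\varepsilon\nu/3$. Remove them and the demands they cover. Every remaining demand keeps its owner and all its candidates. Let $x^*$ be an optimal fractional cover of the remaining instance. We have $x^*\le1$ and $\sum_vx^*_v\le c(x^*)\le\tau$.

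**The algorithm.** We maintain a vector $x^t$ and a set $U^t$ of *recorded* demands, starting with $x^1=0$ and $U^1=\varnothing$. A candidate is *active* in iteration $t$ if it has at least $2d$ neighbors in $U^t$. Iteration $t=1,\dots,T$ has three steps.

1. Every demand computes its deficit $r_u=\max\{0,1-x^t(N(u))\}$. Every owner nominates an unrecorded member of its group with the largest deficit, if there is one. Let $W^t$ be the set of nominees.
2. Apply Lemma 6.2 to $U^t$ with requirements $r_u$, obtaining $z^t$ and $y^t$. Form $X^t$ from $x^t+z^t$ by adding the deficit of each nominee to its owner.
3. Assign prices to the demands. If $r_u>0$, put $p_u=y^t_u$ for $u\in U^t$, and put $p_u=b$ for $u\in W^t$. All other prices are zero. Let $g_v^t=c_v-p(N(v))$. Every active candidate sets $x_v^{t+1}=\max\{0,x_v^t-\eta g_v^t\}$, and the others keep value zero. Finally, put $U^{t+1}=U^t\cup W^t$.

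The output is the average $\bar X$ of the vectors $X^t$, together with the heavy candidates.

Each $X^t$ is feasible. Indeed, $z^t$ supplies the deficits of the recorded demands. An unrecorded demand has no larger deficit than the nominee of its group, and its owner supplies that amount. Hence $\bar X$ is feasible too.

**The cost of one iteration.** A positive price implies $r_u=1-x^t(N(u))$. Also $|U^t|\le T\nu$. Lemma 6.2 therefore gives
$$
c(X^t)\le c(x^t)+\sum_up_ur_u+\xi T\nu=\sum_up_u+\sum_vg_v^tx_v^t+\frac{\varepsilon\nu}3.
$$
Feasibility of $x^*$ gives $\sum_up_u\le\sum_vp(N(v))x_v^*=c(x^*)-\sum_vg_v^tx_v^*$. Thus
$$
c(X^t)\le\tau+\sum_vg_v^t(x_v^t-x_v^*)+\frac{\varepsilon\nu}3.\tag{4}
$$
Put $h_v^t=|N(v)\cap W^t|$, which is at most $L$. Dual feasibility of $y^t$ implies
$$
-bh_v^t\le g_v^t\le b.\tag{5}
$$

**Inactive candidates.** Before its last inactive iteration, a candidate $v$ has fewer than $2d$ recorded neighbors. Every nominee is a new demand, so the sum of $h_v^t$ over its inactive iterations is at most $2d+L$. In these iterations $x_v^t=0$. By (5), their total contribution to the middle term of (4), over all candidates, is at most $b(2d+L)\tau$.

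**Active candidates.** The update projects $x_v^t-\eta g_v^t$ onto $[0,\infty)$. Therefore
$$
\eta g_v^t(x_v^{t+1}-x_v^*)\le(x_v^t-x_v^{t+1})(x_v^{t+1}-x_v^*)\le\frac{(x_v^t-x_v^*)^2-(x_v^{t+1}-x_v^*)^2}2.
$$
A candidate becomes active with value zero and then stays active. Summing over its active iterations and using $|g_v^t|\le bL$ gives
$$
\sum_{t\text{ active}}g_v^t(x_v^t-x_v^*)\le\frac{x_v^*}{2\eta}+bL\sum_t|x_v^{t+1}-x_v^t|.
$$

The total decrease of $x_v$ is at most its total increase. By (5), that increase is at most $\eta b\,|N(v)\cap U^{T+1}|$. Every candidate that is ever active has at least $2d$ neighbors in $U^{T+1}$. By Lemma 4.2(1), at most $2dT\nu$ edges join these candidates to $U^{T+1}$. The active iterations thus contribute at most
$$
\frac\tau{2\eta}+4\eta b^2LdT\nu=\frac\tau{2\eta}+\frac{\varepsilon T\nu}3.
$$

Averaging (4) now gives
$$
c(\bar X)\le\tau+\frac{b(2d+L)+1/(2\eta)}T\,\tau+\frac{2\varepsilon\nu}3=(1+\varepsilon)\tau+\frac{2\varepsilon\nu}3.
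$$
The heavy candidates add at most $\varepsilon\nu/3$.

**Communication.** Apart from Lemma 6.2, an iteration broadcasts only a constant number of values, flags, and identifiers. All entries of $x^t$ and all deficits are multiples of $\eta\xi/4$, so we may use $Q=4/(\eta\xi)$ throughout. All parameters are polynomial in $db/\varepsilon$, and every value has $O(\log(db/\varepsilon))$ bits. Splitting values over several rounds preserves the polynomial bound. ∎

## 7 Proofs of the main results

*Proof of Theorem A.* Theorem 5.1 gives a cover $D_0$ with $|D_0|\le A\gamma\le Ad\tau$, where $A=O(d^5)$ and the second inequality is Lemma 4.3. In the randomized case this holds in expectation. Apply Theorem 6.1 with accuracy $1/\lceil(1+Ad)/\varepsilon\rceil$. ∎

*Proof of Corollary B.* We may assume $0<m\le2\nabla$. Apply Theorem A with accuracy $\varepsilon/(m+1)$, and round with Lemma 4.3. Every class of bounded expansion has bounded $\nabla_1$. ∎

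For Theorem C we use two results of [5]. Neither needs knowledge of $n$.

- **Initial cover** [5, Theorem 6.1 and Section 6.6, with the explicit bounds in the proof]. On $\mathcal C_a$, a cover of size at most $(2a)^{O(a)}\gamma$ can be computed in $O(a^3)$ deterministic broadcast CONGEST rounds.
- **Rounding with slack** [5, Theorem B and Section 7]. For $G\in\mathcal C_a$, an absolute constant number of rounds selects a set $F$ and defines a covering instance on $G-F$. Its optimum $\tau'$ satisfies $|F|+\tau'\le(2a+1)\gamma_f(G)$. Its costs are either integers between $1$ and $2a+1$ or all equal. A further $O(1)$ rounds turn any feasible $x\le1$ into a set $S$ such that $F\cup S$ dominates $G$ and $(1+\delta)|S|\le c(x)$. With $\theta=2a-\lfloor2a\rfloor$, the slack is
$$
\delta=\frac1{2a(2a+1)^2}\quad\text{if }\theta=0,\qquad
\delta=\min\Big\{\frac{1-\theta}{a(a+1)},\frac\theta{\lfloor2a\rfloor+1}\Big\}\quad\text{otherwise}.
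$$

*Proof of Theorem C.* Graphs in $\mathcal C_a$ have $\nabla_1\le a$, so we can take $d=O(a)$. Compute the initial cover just cited. Lemma 5.3 reduces its ratio to a polynomial in $a$ within polynomially many rounds. Theorem 6.1 then proves part 1, exactly as in the proof of Theorem A.

For part 2, run this solver on the transformed instance with accuracy $\delta$. If the costs are all equal, scale them to one. Cap the resulting vector at one and round it. We get $(1+\delta)|S|\le(1+\delta)\tau'$, and hence $|F\cup S|\le(2a+1)\gamma_f(G)$. Finally, $1/\delta$ is polynomial in $a$ and the denominator of $a$. ∎

## 8 Limits of the method

Some dependence on $1/\varepsilon$ is necessary [20], and the bound on $\nabla_1$ cannot be weakened to a bound on arboricity [11]. The exponents in our polynomial bounds are large, and we have not optimized them. For a fixed class, the LOCAL algorithm of [19] depends much better on $\varepsilon$.

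**Open problems.**

1. For bounded $\nabla_1$, we do not obtain determinism, constant rounds, and $O(\log n)$-bit messages at the same time. Theorem A gives any two of them. The obstacle is Lemma 5.7, where a candidate must forward a slowly growing number of names. Is a superconstant number of deterministic rounds necessary?
2. Can the dependence on $\nabla$ be made polylogarithmic, and can the dependence on the cost bound $b$ be removed?
3. Do degree records extend to distance-$r$ domination with short broadcasts?
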